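\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fD}{\mathfrak D}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\wTCD}{\mathsf{wTCD}}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\CD}{\mathsf{CD}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Lorentzian isoperimetry in branching spaces]{Sharp Lorentzian isoperimetric inequalities without non-branching assumptions}
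\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp isoperimetric-type inequality of Cavalletti and Mondino in globally hyperbolic $\wTCD^e_p(K,N)$ spaces, for all $K\in\R$ and $N>1$, with no non-branching assumption and for Borel achronal sets of arbitrary shape. The least time-separation appearing in their inequality is replaced by the pointwise one. We also extend the Bahn--Ehrlich inequality and its optimal stability estimate from Minkowski cones to spaces with timelike Ricci lower bounds. The results cover Lipschitz spacetimes satisfying the strong energy condition. The same method gives the sharp Bishop--Gromov and Bonnet--Myers theorems in branching $\CD^*(K,N)$ spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Brief account of earlier work}
A spacelike hypersurface loses area when it is bent towards a null one, so Lorentzian isoperimetric inequalities bound the area from above. Bahn and Ehrlich \cite{BE} considered a compact spacelike achronal hypersurface $S$ in the future of the origin of Minkowski spacetime. If $C$ is the cone over $S$ and $\Theta$ is the area of the radial projection of $S$ to the unit hyperboloid, they proved
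\begin{equation}\label{BE}
\vol^n(S)\le \Theta^{\frac1{n+1}}\big((n+1)\vol^{n+1}(C)\big)^{\frac n{n+1}}.
\end{equation}
Versions for warped products are in \cite{ACKW,LS}. For flat cones, Lange and Peteranderl \cite{LP} found the optimal stability estimate.

Cavalletti and Mondino \cite{CM24} obtained an inequality that requires no symmetry. Let $\tau_V$ be the time-separation from a set $V$, let $C(V,S)$ be the union of the geodesics from $V$ to $S$ that realize $\tau_V$, and put $\dist(V,S)=\inf_S\tau_V$. In a $\TCD^e_p(K,N)$ space their Theorem 5.3 reads
\begin{equation}\label{CM}
\mm^+(S)\,\fD_{K,N}(\dist(V,S))\le \mm(C(V,S)).
\end{equation}
Here $\mm^+$ is the future Minkowski content and $\fD_{K,N}$ is the ratio of volume to area in the model cone, so that $\fD_{0,N}(r)=r/N$. They assume that the space is \emph{timelike non-branching}. They also assume that $S$ is compact and acausal, or satisfies one of two alternative conditions.

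Non-branching is a real restriction. It fails in simple Lorentz--Finsler spaces. It is not known for Lipschitz spacetimes with distributional Ricci bounds, where Braun and S\'alamo Candal \cite{BSC} obtain \eqref{CM} only conditionally. Sharp comparison theorems for the time-separation from a point do survive branching if the sharp distortion coefficients are built into the hypothesis \cite{Braun,Octet}. For $K\neq0$, however, the coefficients in $\TCD^e_p(K,N)$ are not the sharp ones, and the known ways to improve them use non-branching. The same gap occurs for metric measure spaces. There, Rajala \cite{Rajala} asked whether the sharp Bishop--Gromov inequality, among other consequences of $\CD^*(K,N)$, really needs non-branching.

\subsection*{Main results of the paper}
We begin with the smooth case.

\begin{theorem}\label{T:smooth}
Let $(M^{n+1},g)$ be a smooth globally hyperbolic spacetime with $\mathrm{Ric}\ge0$ on timelike vectors, and let $V$ be a Cauchy hypersurface or a compact set. Every achronal Lipschitz hypersurface $S\subset I^+(V)$ satisfies
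\[
\int_S\tau_V\,d\vol^n_g\le(n+1)\,\vol_g^{n+1}(C(V,S)).
\]
If the right-hand side is finite, then \eqref{BE} holds with $C=C(V,S)$ and
\[
\Theta=\lim_{r\downarrow0}\,(n+1)\,r^{-n-1}\,\vol_g^{n+1}(C\cap\{\tau_V\le r\})\in[0,\infty].
\]
\end{theorem}

Unlike \eqref{CM}, these bounds remain informative when $S$ comes arbitrarily close to $V$.

For the general statement, fix $K\in\R$ and $N\in(1,\infty)$, and put $n=N-1$. Let $\fs_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$, $y'(0)=1$. Set
\[
\fs=\fs_{K/n},\qquad \fv(r)=\int_0^r\fs^n,\qquad \fD=\fD_{K,N}=\fv/\fs^n .
\]
We write $\mm^+(S;f)$ for the Minkowski content with weight $f$ (Definition \ref{D:content}). It plays the role of $\int_Sf\,d\vol^n$.

\begin{theorem}[Sharp isoperimetric inequalities]\label{T:main}
Let $(X,\sfd,\mm,\ll,\le,\tau)$ be a globally hyperbolic Lorentzian geodesic space with $\supp\mm=X$, satisfying $\wTCD^e_p(K,N)$ for some $p\in(0,1)$. Let $V\subset X$ be future timelike complete. Let $S\subset I^+(V)\cap I^-(X)$ be a Borel achronal set such that $C=C(V,S)$ has finite measure.
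\begin{enumerate}
\item[(i)] We have $\mm^+(S;\fD(\tau_V))\le\mm(C)$. In particular, \eqref{CM} holds.
\item[(ii)] The limit $\Theta=\lim_{r\downarrow0}\mm(C\cap\{\tau_V\le r\})/\fv(r)$ exists. If $0<\Theta<\infty$ and $R$ is the radius defined by $\Theta\,\fv(R)=\mm(C)$, then
\[
\mm^+(S)\le\Theta\,\fs(R)^n.
\]
\item[(iii)] If $K=0$ in (ii), then
\[
\mm^+(S)\le\Theta R^n\Big(1-\frac n{2N^2}\,\mathsf A^2\Big),\qquad \mathsf A:=\frac{2\,\mm(C\cap\{\tau_V>R\})}{\mm(C)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item The condition $S\subset I^-(X)$ also appears in \cite[Thm.~5.3]{CM24}. It is void when $X$ has no future boundary.
\item All three bounds follow from one inequality, valid for every weight $f(\tau_V)$ (Theorem \ref{T:master}). That inequality is sharp for every $f$ (Example \ref{E:sharp}).
\item In Minkowski spacetime with $V$ a point, $\mathsf A$ is the Fraenkel asymmetry of \cite{LP}, and (iii) gives their estimate with the same optimal constant.
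\item For $K=0$ it is enough to assume the measure contraction property towards the past. Hence the theorem applies to Lipschitz spacetimes (Corollary \ref{C:lip}). For $K\ne0$ the entropic condition $\TMCP^e(K,N)$ is not enough (Example \ref{E:tmcp}).
\item Equality in \eqref{CM} forces $C$ to be a volume cone (Corollary \ref{C:rigid}). The warped product rigidity proved in \cite{CM24} for smooth spacetimes fails in the presence of branching (Example \ref{E:branch}). We do not address whether it holds in non-smooth spaces that are infinitesimally Minkowskian.
\end{itemize}
\end{remark}

\subsection*{Challenges and new ideas}
The proof in \cite{CM24} disintegrates $\mm$ along the rays of $\tau_V$ and estimates each ray separately. Those estimates retain the length of the ray, so in the non-branching setting they already point towards (i). When rays branch and merge, no such disintegration is available.

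We work instead with all the sets that are star-shaped with respect to $V$. For two levels $a<b$, let $\Lambda(a,b)^n$ be, roughly, the least ratio between the areas of such a set at the levels $a$ and $b$. This quantity is supermultiplicative. Because it controls \emph{every} star-shaped set, Strassen's form of the marriage theorem turns it into a transport between two thin slabs, with bounded density. The curvature condition, applied to this transport, gives a midpoint inequality for $\Lambda$. Together the two properties form a discrete Riccati inequality, whose solution has the sharp constant $K/(N-1)$.

The use of monotone transports between slabs, with an optimized ratio of thicknesses, comes from \cite{CS,Cav,CM24}. The use of density bounds in branching spaces is in the spirit of \cite{Rajala}.

The passage to the Minkowski content rests on one observation: a ray of $\tau_V$ spends proper time at most $\ve$ in the collar $\{0<\tau_S<\ve\}$. This holds whether or not the ray meets $S$, which is why no condition on the edge of $S$ is needed.

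\section{Preliminaries}

\subsection{Lorentzian geodesic spaces}
Throughout Sections 2--5, $X$ is a globally hyperbolic measured Lorentzian geodesic space, with the conventions of \cite{KS,CM20,CM24}. We use only the following properties.
\begin{itemize}
\item The metric $\sfd$ is proper, and $\mm$ is a Radon measure with full support.
\item The order $\le$ is closed, and $J^+(A)\cap J^-(B)$ is compact for compact $A,B$.
\item The function $\tau\geq0$ is finite and continuous, and it is positive exactly on $X^2_\ll=\{x\ll y\}\subset\{x\le y\}$. Moreover $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ if $x\le y\le z$.
\item Any $x\ll y$ are joined by a timelike geodesic, that is, a continuous curve with $\tau(\gamma_s,\gamma_t)=(t-s)\tau(x,y)$ for $0\le s<t\le1$.
\end{itemize}
For compact $\Gamma\subset X^2_\ll$ and $t\in(0,1)$, we consider the compact set
\[
Z_t(\Gamma)=\{z:\ \tau(x,z)=t\tau(x,y),\ \tau(z,y)=(1-t)\tau(x,y)\text{ for some }(x,y)\in\Gamma\}.
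\]

\subsection{Synthetic timelike Ricci lower bounds}
Put $\fc_\kappa=\fs_\kappa'$ and $\sigma^{(t)}_\kappa(\theta)=\fs_\kappa(t\theta)/\fs_\kappa(\theta)$, with the value $+\infty$ if $\kappa\theta^2\ge\pi^2$. This coefficient is non-decreasing in $\kappa$. Let $T=\pi\sqrt{n/K}$ if $K>0$, and $T=\infty$ otherwise. On $(0,T)$ the function $\fs'/\fs$ is strictly decreasing. Hence $\fs^n>n(\fs'/\fs)\fv$, which says that $\fD'>0$.

Let $\mu_0,\mu_1$ be probability measures with compact support. A coupling concentrated on $\{x\le y\}$ is \emph{optimal} if it maximizes $\int\tau^p$ among such couplings. Let $\ell^p$ equal $\tau^p$ on $\{x\le y\}$ and $-\infty$ elsewhere. The pair $(\mu_0,\mu_1)$ is \emph{strongly timelike $p$-dualisable} if optimal couplings exist and are exactly the couplings concentrated on some measurable $\ell^p$-cyclically monotone subset of $X^2_\ll$. This is the case if $\supp\mu_0\times\supp\mu_1\subset X^2_\ll$ \cite[Cor.~2.29]{CM20}.

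Put $U_N(\rho\mm)=\exp(-\frac1N\int\rho\log\rho\,d\mm)$. The condition $\wTCD^e_p(K,N)$ of \cite{CM20}, which is implied by $\TCD^e_p(K,N)$, concerns strongly dualisable pairs of finite entropy. For each such pair it provides an optimal coupling $\pi$, and a measure on geodesics with optimal endpoint coupling, whose time marginals $\mu_t$ satisfy
\[
U_N(\mu_t)\ge\sigma_{K/N}^{(1-t)}(\|\tau\|_{L^2(\pi)})\,U_N(\mu_0)+\sigma_{K/N}^{(t)}(\|\tau\|_{L^2(\pi)})\,U_N(\mu_1).
\]
We need only one consequence. Suppose that the pair is strongly dualisable, that $\mu_i\le\mm/m_i$, and that all optimal couplings are concentrated on a compact set $\Gamma\subset X^2_\ll$. Then $U_N(\mu_i)\ge m_i^{1/N}$, and $\mu_t$ is concentrated on $Z_t(\Gamma)$. Jensen's inequality gives
\begin{equation}\label{BM}
\mm(Z_t(\Gamma))^{1/N}\ge m_0^{1/N}\min_\Gamma\sigma^{(1-t)}_{K/N}(\tau)+m_1^{1/N}\min_\Gamma\sigma^{(t)}_{K/N}(\tau).
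\end{equation}

All results of Sections 3--5, including Theorem \ref{T:main}, are proved under \emph{either} of the following hypotheses.
\begin{itemize}
\item[(H1)] $X$ satisfies $\wTCD^e_p(K,N)$ for some $p\in(0,1)$.
\item[(H2)] For all $o\in X$, $t\in(0,1)$ and compact $B\subset I^+(o)$,
\[
\mm(Z_t(\{o\}\times B))\ge t\,\min_B\sigma^{(t)}_{K/n}(\tau(o,\cdot))^n\ \mm(B).
\]
\end{itemize}
For $K=0$, (H2) follows by Jensen's inequality from $\TMCP^e(0,N)$ for the causally reversed structure.

\subsection{Time-separation functions and star-shaped sets}
For $A\subset X$ put $\tau_A=\sup_{a\in A}\tau(a,\cdot)$. The reverse triangle inequality gives
\begin{equation}\label{steep}
\tau_A(y)\ge\tau_A(x)+\tau(x,y)\qquad\text{if }x\in I^+(A)\text{ and }x\le y.
\end{equation}
Fix a future timelike complete set $V$. This means that $V\cap J^-(z)$ is compact for all $z\in I^+(V)$. Write
\[
u=\tau_V,\qquad D=I^+(V)\cap I^-(X).
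\]
The set $D$ is open. For $x,y\in D$ we write $x\preceq y$ if $x\le y$ and $u(y)-u(x)=\tau(x,y)$. By \eqref{steep} this relation is transitive. For $A\subset D$ put
\[
\widehat A=\{x\in D:\ x\preceq y\text{ for some }y\in A\}.
\]
We call $W\subset D$ \emph{star-shaped} if $\widehat W=W$. If $\psi$ is an increasing affine function and $B\subset D$, put
\[
B^\psi=\{x\in D:\ x\preceq y\text{ and }u(x)=\psi(u(y))\text{ for some }y\in B\}.
\]
When $\psi(r)=tr$ we write $B^t$.

\begin{lemma}\label{L:compact}
The function $u$ is continuous on $D$, and so is $\tau_S$ for every $S\subset I^+(V)$. If $A\subset D$ is compact, then $\mm(\widehat A)<\infty$, and $\widehat A\cap\{u\ge\eta\}$ is compact for all $\eta>0$.
\end{lemma}

\begin{proof}
Cover $A$ by finitely many sets $I^-(z_i)$ with $z_i\in I^+(V)$, and put $P=\bigcup_iJ^-(z_i)$. The set $V_0=V\cap P$ is compact. On $P$ we have $u=\tau_{V_0}$ and $\tau_S=\tau_{S\cap P}$, and $S\cap P$ lies in the compact set $J^+(V_0)\cap P$. As $\tau$ is continuous, both functions are continuous on $P$. Finally, $\widehat A$ lies in the compact set $J^+(V_0)\cap J^-(A)$, and $\widehat A\cap\{u\ge\eta\}$ is closed in it.
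\end{proof}

In particular $\preceq$ is closed in $D\times D$. For Borel $S\subset D$, let $C(V,S)$ be the set of points $\gamma_t$, $0<t\le1$, where $\gamma$ is a timelike geodesic from $V$ to $S$ with $\tau(\gamma_0,\gamma_1)=u(\gamma_1)$. This is the cone of \cite{CM24} without its initial points. By \eqref{steep} and concatenation of geodesics,
\begin{equation}\label{cone}
C(V,S)=S\cup\{x\in D:\ x\preceq y\text{ and }u(x)<u(y)\text{ for some }y\in S\}\subset\widehat S.
\end{equation}
Both $C(V,S)$ and $\widehat S$ are analytic, hence $\mm$-measurable.

\section{Sharp area monotonicity in branching spaces}\label{S:mono}

This section is devoted to the following counterpart of the monotonicity formula \cite[Thm.~5.1]{CM24}.

\begin{theorem}\label{T:mono}
We have $u<T$ on $D$. For every $\mm$-measurable star-shaped set $W\subset D$ there is a non-increasing, left-continuous function $\vartheta_W:(0,T)\to[0,\infty]$ such that
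\[
\mm(W\cap\{u\in I\})=\int_I\vartheta_W(r)\,\fs(r)^n\,dr\qquad\text{for all Borel }I\subset(0,T).
\]
\end{theorem}

\subsection{A first contraction estimate}
We first pass from contraction towards points to contraction towards $V$.

\begin{lemma}\label{L:voronoi}
Let $t\in(0,1)$, $c>0$, and let $I\subset(0,\infty)$ be an open interval. Suppose that $\mm(Z_t(\{o\}\times B))\ge c\,\mm(B)$ for all $o\in X$ and all compact $B\subset\{\tau(o,\cdot)\in I\}$. Then $\mm(B^t)\ge c\,\mm(B)$ for all compact $B\subset D\cap\{u\in I\}$.
\end{lemma}

\begin{proof}
Take $V_0$ as in the proof of Lemma \ref{L:compact} with $A=B$, and let $(v_i)$ be dense in $V_0$. Put $u_k=\max_{i\le k}\tau(v_i,\cdot)$. By Dini's theorem, $u_k\to u$ uniformly on the compact set $Q=J^+(V_0)\cap J^-(B)$. Fix $k$ so large that $u_k(B)\subset I$, and let $i(x)$ be the least index that attains $u_k(x)$.

Let $y\in B$, $i=i(y)$ and $z\in Z_t(\{(v_i,y)\})$. By \eqref{steep},
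\[
tu_k(y)=\tau(v_i,z)\le u_k(z)\le u_k(y)-\tau(z,y)=tu_k(y).
\]
So $i$ attains $u_k(z)$. Any index that attains $u_k(z)$ also attains $u_k(y)$, by the reverse triangle inequality. Hence $i(z)=i$.

Therefore, for compact sets $B_i\subset\{y\in B:i(y)=i\}$, the sets $Z_t(\{v_i\}\times B_i)$ are pairwise disjoint. They lie in the compact set
\[
Q_k=\{z\in Q:\ u_k(z)=tu_k(y),\ \tau(z,y)=(1-t)u_k(y)\text{ for some }y\in B\}.
\]
By inner regularity, $\mm(Q_k)\ge c\,\mm(B)$. A point that belongs to infinitely many $Q_k$ belongs to $B^t$. Since $\mm(Q)<\infty$, the claim follows.
\end{proof}

\begin{lemma}\label{L:rough}
Let $R>0$ and $M=N+R\sqrt{NK_-}$, where $K_-=\max\{-K,0\}$.
\begin{enumerate}
\item[(a)] We have $\mm(B^t)\ge t^M\mm(B)$ for all $t\in(0,1)$ and all compact $B\subset D\cap\{u<R\}$.
\item[(b)] Let $W=\widehat A$ with $A\subset D$ compact. Then $u_\sharp(\mm\llcorner_W)$ has a finite left-continuous density $h_W$ on $(0,\infty)$, and $r^{1-M}h_W(r)$ is non-increasing on $(0,R)$.
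\item[(c)] For every Borel $S\subset D$, $\mm(\widehat S\setminus C(V,S))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $x\coth x\le1+x$, both $\sigma_{K/N}^{(t)}(\theta)^N$ and $t\sigma_{K/n}^{(t)}(\theta)^n$ are at least $t^M$ for $\theta\le R$. Under (H2) we can thus apply Lemma \ref{L:voronoi} with $I=(0,R)$ and $c=t^M$.

Under (H1), let $B\subset\{0<\tau(o,\cdot)<R\}$ be compact with $\mm(B)>0$. Let $O_\rho$ be the closed $\sfd$-ball of radius $\rho$ about $o$. For small $\rho$ we have $0<\tau<R$ on $O_\rho\times B$. Applying \eqref{BM} to the normalized restrictions of $\mm$ to $O_\rho$ and $B$ gives $\mm(Z_t(O_\rho\times B))\ge t^M\mm(B)$. As $\rho\downarrow0$, these compact sets decrease to $Z_t(\{o\}\times B)$. So Lemma \ref{L:voronoi} applies again.

(b) Let $m=u_\sharp(\mm\llcorner_W)$. For compact $I\subset(0,R)$, part (a) with $B=W\cap\{u\in I\}$ gives $m(tI)\ge t^Mm(I)$. Thus $m'=r^{-M}m$ satisfies $m'(tI)\ge m'(I)$ for all Borel $I\subset(0,R)$. The monotone function $F(\xi)=-m'([e^\xi,R))$ is therefore midpoint concave, hence concave, on $(-\infty,\log R)$. In terms of its left derivative, $h_W(r)=r^{M-1}F'_-(\log r)$.

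(c) Let $A\subset\widehat S\setminus C(V,S)$ be compact, choose $R>\max_Au$, and put $B=\widehat A\cap\{u\ge\eta\}$. By \eqref{cone}, $B^t\subset\widehat A\cap C(V,S)$. Hence $\mm(A)\le\mm(\widehat A)-t^M\mm(B)$. Let $t\uparrow1$ and $\eta\downarrow0$.
\end{proof}

Let $\mathcal W$ be the family of sets $\widehat A$ with $A\subset D$ compact. By (b), the level sets of $u$ in $D$ are negligible, and for $W\in\mathcal W$ and $r>0$,
\begin{equation}\label{hW}
h_W(r)=\lim_{L\downarrow0}L^{-1}\,\mm(W\cap\{r-L\le u\le r\}).
\end{equation}

\subsection{From area ratios to transport plans}
We use the following case of Strassen's theorem \cite[Thm.~11]{Strassen}. Let $\mu,\mu'$ be finite measures of equal mass on compact metric spaces $P,P'$, and let $\Gamma\subset P\times P'$ be closed. If
\[
\mu'(F)\le\mu(\{x:(x,y)\in\Gamma\text{ for some }y\in F\})\qquad\text{for all compact }F\subset P',
\]
then some coupling of $\mu$ and $\mu'$ is concentrated on $\Gamma$.

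\begin{lemma}\label{L:hall}
Let $I\subset(0,\infty)$ be a compact interval. Let $\psi$ be affine with slope $\lambda>0$, and $0<\psi(r)<r$ on $I$. Assume that $h_W(\psi(r))\ge\lambda^nh_W(r)$ for all $r\in I$ and $W\in\mathcal W$. Let $B\subset D\cap\{u\in I\}$ be compact with $\mm(B)>0$. Then there is a probability measure $\pi$ on the compact set
\[
\Gamma=\{(x,y)\in D\times B:\ x\preceq y,\ u(x)=\psi(u(y))\}
\]
whose marginals satisfy $\mu_0\le\mm/(\lambda^N\mm(B))$ and $\mu_1=\mm\llcorner_B/\mm(B)$.
\end{lemma}

\begin{proof}
We claim that $\mm(F^\psi)\ge\lambda^N\mm(F)$ for every compact $F\subset B$. Divide $I$ into finitely many closed intervals $I_j$ of length at most $\ve/\lambda$, with disjoint interiors. Put $F_j=F\cap\{u\in I_j\}$ and $W_j=\widehat{F_j}$. The sets $W_j\cap\{u\in\psi(I_j)\}$ have negligible overlaps. They lie in
\[
G_\ve=\{x\in D:\ x\preceq y\text{ and }|u(x)-\psi(u(y))|\le\ve\text{ for some }y\in F\}.
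\]
Hence
\[
\mm(G_\ve)\ge\sum_j\lambda\int_{I_j}h_{W_j}(\psi(r))\,dr\ge\lambda^N\sum_j\int_{I_j}h_{W_j}(r)\,dr\ge\lambda^N\mm(F).
\]
For small $\ve$ the sets $G_\ve$ are compact, and they decrease to $F^\psi$. This proves the claim.

Now add to $B$ an isolated point $*$, related to every point of $B^\psi$. By the claim, Strassen's theorem applies to the measures
\[
\mm\llcorner_{B^\psi}\qquad\text{and}\qquad\lambda^N\mm\llcorner_B+\big(\mm(B^\psi)-\lambda^N\mm(B)\big)\delta_*.
\]
Restrict the resulting coupling to $B^\psi\times B$ and normalize it.
\end{proof}

\subsection{Self-improvement of the curvature bound}
For $0<a<b$, let $\Lambda(a,b)$ be the supremum of those $\lambda\geq0$ for which $(a,b)$ has a neighbourhood $\mathcal N$ such that
\begin{equation}\label{adm}
h_W(a')\ge\lambda^nh_W(b')\qquad\text{for all }(a',b')\in\mathcal N\text{ and }W\in\mathcal W.
\end{equation}
Lemma \ref{L:rough}(b) gives $\Lambda(a,b)\in(0,\infty]$. Directly from the definition,
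\begin{equation}\label{mult}
\Lambda(a,b'')\ge\Lambda(a,b)\,\Lambda(b,b'')\qquad\text{for }a<b<b''.
\end{equation}

\begin{lemma}\label{L:mid}
Assume (H1). Let $a,\delta>0$ with $K\delta^2<N\pi^2/4$, and put $b=a+2\delta$ and $c(\delta)=\fc_{K/N}(\delta)^{N/n}$. Then
\[
2c(\delta)\,\Lambda(a+\delta,b)\ge1+\Lambda(a,b).
\]
\end{lemma}

\begin{proof}
Fix $0<\lambda<\Lambda(a,b)$ and a small open neighbourhood $\mathcal N$ as in \eqref{adm}. Let $(a',b')\in\mathcal N$ and $\delta'=(b'-a')/2$. We shall prove that
\begin{equation}\label{goal}
h_W(a'+\delta')\ge\Big(\frac{1+\lambda}{2c(\delta')}\Big)^nh_W(b')\qquad\text{for all }W\in\mathcal W.
\end{equation}
This suffices, because the pairs $(a'+\delta',b')$ fill a neighbourhood of $(a+\delta,b)$ and $c$ is continuous. We may assume $h_W(b')>0$.

\textbf{Step 1: the transport.} For small $L>0$ put
\[
I=[b'-L,b'],\qquad\psi(r)=a'-\lambda(b'-r),\qquad B=W\cap\{u\in I\}.
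\]
Then $\mm(B)>0$, the interval $\psi(I)$ lies in $(0,b'-L)$, and $(\psi(r),r)\in\mathcal N$ for $r\in I$. Lemma \ref{L:hall} provides $\Gamma,\pi,\mu_0,\mu_1$. On $\Gamma$ we have $\tau(x,y)=u(y)-\psi(u(y))=2\delta'+O(L)>0$.

\textbf{Step 2: all optimal couplings live on $\Gamma$.} Choose $\alpha$ on $\psi(I)$ with $\alpha'(s)=p(\psi^{-1}(s)-s)^{p-1}$. For $r\in I$, the derivative of $s\mapsto\alpha(s)+(r-s)^p$ is positive for $s<\psi(r)$ and negative for $s>\psi(r)$. So its maximum $\beta(r)$ over $\psi(I)$ is attained only at $s=\psi(r)$. For $x\in B^\psi$ and $y\in B$ with $x\le y$, \eqref{steep} now gives
\[
\tau(x,y)^p\le(u(y)-u(x))^p\le\beta(u(y))-\alpha(u(x)),
\]
with equality throughout exactly when $(x,y)\in\Gamma$. Hence $\Gamma$ is $\ell^p$-cyclically monotone and $\pi$ is optimal. Moreover, a causal coupling of $\mu_0,\mu_1$ is optimal if and only if it is concentrated on $\Gamma$. So the pair is strongly timelike $p$-dualisable.

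\textbf{Step 3: midpoints.} Let $z$ be a midpoint of $(x,y)\in\Gamma$. By \eqref{steep}, both $u(z)-u(x)$ and $u(y)-u(z)$ are at least $\tau(x,y)/2$. Their sum is $\tau(x,y)$, so both are equal to $\tau(x,y)/2$. It follows that
\[
Z_{1/2}(\Gamma)\subset W\cap\big\{a'+\delta'-\tfrac{1+\lambda}2L\le u\le a'+\delta'\big\}.
\]
Apply \eqref{BM} with $m_0=\lambda^N\mm(B)$ and $m_1=\mm(B)$, and recall that $\sigma^{(1/2)}_{K/N}(2\delta')=1/(2\fc_{K/N}(\delta'))$. Take $N$-th powers, divide by $L$, and let $L\downarrow0$. By \eqref{hW} we get
\[
\frac{1+\lambda}2\,h_W(a'+\delta')\ge\Big(\frac{1+\lambda}{2\fc_{K/N}(\delta')}\Big)^Nh_W(b'),
\]
which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mono}]
\textbf{Step 1.} We show that
\begin{equation}\label{sharp}
h_W(a)\ge\big(\fs(a)/\fs(b)\big)^nh_W(b)\qquad\text{for }W\in\mathcal W\text{ and }0<a<b<T.
\end{equation}
Under (H2), apply Lemma \ref{L:voronoi} with $t=a/b$, $I=(b-2L,b+L)$ and $B=W\cap\{b-L\le u\le b\}$. Dividing by $L$ and letting $L\downarrow0$ gives \eqref{sharp}.

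Assume (H1), and let $\delta>0$ be small. Put $r_k=(k+1)\delta$ and $q_k=\Lambda(r_{k-1},r_k)$. By Lemma \ref{L:mid} and \eqref{mult},
\[
2c(\delta)\,q_{k+1}\ge1+q_kq_{k+1}\qquad\text{for }k\ge1.
\]
Define $\kappa=\kappa(\delta)$ by $\fc_\kappa(\delta)=c(\delta)$, with $\kappa\delta^2<\pi^2/4$. Since $c(\delta)=1-\frac K{2n}\delta^2+O(\delta^4)$, we have $\kappa\to K/n$ as $\delta\to0$. The numbers $y_k=\fs_\kappa(k\delta)$ satisfy $y_0=0$ and $y_{k+1}+y_{k-1}=2c(\delta)y_k$.

We claim that $q_k\ge y_{k-1}/y_k$ as long as $y_1,\dots,y_k>0$. This is clear for $k=1$. If it holds for $k$, then either $q_{k+1}=\infty$ or
\[
1\le q_{k+1}\big(2c(\delta)-y_{k-1}/y_k\big)=q_{k+1}\,y_{k+1}/y_k.
\]
In both cases the claim holds for $k+1$.

Consequently $h_W(r_j)\ge(y_j/y_k)^nh_W(r_k)$ for $1\le j<k$ in this range. Let $\delta\to0$, choosing $j,k$ so that $r_j\to a$ and $r_k\to b$ from the left. The left continuity of $h_W$ gives \eqref{sharp}.

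\textbf{Step 2.} Suppose $T<\infty$. Letting $b\uparrow T$ in \eqref{sharp} gives $h_W(T)=0$. By Lemma \ref{L:rough}(b), $h_W=0$ on $[T,\infty)$ for all $W\in\mathcal W$. So the open set $D\cap\{u>T\}$ is negligible, and hence empty. For $y\in D$ choose $z\gg y$. The midpoint of a geodesic from $y$ to $z$ lies in $D$ and has a larger value of $u$. Thus $u(y)<T$.

\textbf{Step 3.} Let $W$ be measurable and star-shaped. Choose increasing compact sets $A_k\subset W$ that exhaust $W$ up to a negligible set, and put $W_k=\widehat{A_k}\subset W$. The functions $h_{W_k}/\fs^n$ are non-increasing in $r$ and non-decreasing in $k$. The left-continuous version of their limit is $\vartheta_W$.
\end{proof}

\section{Weighted timelike Minkowski content}

\begin{definition}\label{D:content}
Let $S\subset D$ be achronal and let $f:D\to[0,\infty)$ be continuous. We set
\[
\mm^+(S;f)=\inf_U\ \limsup_{\ve\downarrow0}\ \frac1\ve\int_{U\cap\{0<\tau_S<\ve\}}f\,d\mm,
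\]
where $U$ ranges over the open sets with $S\subset U\subset D$.
\end{definition}

For $f\equiv1$ this is the content $\mm^+(S)$ of \cite{CM24}. By shrinking $U$ one sees that
\begin{equation}\label{lower}
\mm^+(S;f)\ge c\,\mm^+(S)\qquad\text{if }f\ge c>0\text{ on }S.
\end{equation}

We shall use the Radon measure $\nu=\fs(u)^{-n}\mm$ on $D$. For star-shaped $W$ we have $u_\sharp(\nu\llcorner_W)=\vartheta_W\,dr$.

\begin{lemma}\label{L:collar}
Let $W\subset D$ be $\sigma$-compact and star-shaped, with $\vartheta_W$ finite on $(\eta,T)$. Let $E\subset W$ be Borel and let $\ve>0$. Suppose that $u(y)-u(x)<\ve$ whenever $x\in E$, $y\in W$ and $x\preceq y$. Then for every continuous $\phi\ge0$ with compact support in $(\eta,T-\ve)$,
\[
\int_E\phi(u)\,d\nu\le\int\phi(r)\big(\vartheta_W(r)-\vartheta_W(r+\ve)\big)\,dr.
\]
\end{lemma}

\begin{proof}
Fix $r\in(\eta,T-\ve)$ such that $\vartheta_W$ is continuous at $r+\ve$. Put $A=W\cap\{u\ge r+\ve\}$. The set $W'=\widehat A\subset W$ is $\sigma$-compact and agrees with $W$ on $\{u\ge r+\ve\}$. By Theorem \ref{T:mono}, $\vartheta_{W'}\ge\vartheta_W(r+\ve)$ on $(0,r]$. By hypothesis, $W'\cap\{u\le r\}$ is disjoint from $E$. Hence, for small $L$,
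\[
\nu(E\cap\{r-L\le u\le r\})\le\int_{r-L}^r\vartheta_W\,-\,L\,\vartheta_W(r+\ve).
\]
The measure $u_\sharp(\nu\llcorner_E)$ is dominated by $\vartheta_W\,dr$. By Lebesgue's differentiation theorem, its density is at most $\vartheta_W(r)-\vartheta_W(r+\ve)$ for almost every $r\in(\eta,T-\ve)$.
\end{proof}

Now let $S\subset D$ be a Borel achronal set such that $C=C(V,S)$ has finite measure. By Lemma \ref{L:rough}(c), the function $\vartheta=\vartheta_{\widehat S}$ is finite and
\begin{equation}\label{profile}
\mm(C\cap\{u\le r\})=\int_0^r\vartheta\,\fs^n .
\end{equation}
Let $\omega=-d\vartheta$, a non-negative Radon measure on $(0,T)$. The next theorem says that the area of $S$ at each level is paid for by the drop of $\vartheta$ at that level.

\begin{theorem}\label{T:master}
For every continuous $f:(0,T)\to[0,\infty)$,
\[
\mm^+(S;f(\tau_V))\le\int_{(0,T)}f\,\fs^n\,d\omega.
\]
\end{theorem}

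\begin{proof}
\textbf{Step 1.} Let $0\le\phi\in C^1_c((0,T))$ and $\delta>0$. We construct an open set $U$ with $S\subset U\subset D$ such that
\begin{equation}\label{step1}
\int_{U\cap\{0<\tau_S<\ve\}}\phi(u)\,d\nu\le\ve\Big(\int\phi\,d\omega+2\delta\Big)\qquad\text{for all }\ve>0.
\end{equation}
Extend $\phi$ by zero to $\R$. We have $\int\phi'\vartheta\,dr=\int\phi\,d\omega$. So we can choose $\eta,\ve_0>0$ such that $\supp\phi\subset(\eta,T-\ve_0)$ and
\begin{equation}\label{diff}
\int\big(\phi(r)-\phi(r-\ve)\big)\vartheta(r)\,dr\le\ve\Big(\int\phi\,d\omega+\delta\Big)\qquad\text{for }0<\ve\le\ve_0.
\end{equation}
By outer regularity, there is an open set $O$ with $\widehat S\subset O\subset D$ and $\nu(O\setminus\widehat S)\le\delta/(1+\|\phi'\|_\infty)$. Define
\[
U=\{y\in D:\ \tau_S(y)<\ve_0,\ \text{and }x\in O\text{ whenever }x\preceq y\text{ and }u(x)\ge\eta\}.
\]
This set contains $S$, since $\tau_S=0$ on $S$ by achronality.

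It is also open. Indeed, $\tau_S$ is continuous on $D$. Moreover, suppose that $y_k\to y\in D$ and that $x_k\preceq y_k$ satisfy $u(x_k)\ge\eta$ and $x_k\notin O$. By Lemma \ref{L:compact}, a subsequence of $(x_k)$ converges to a point $x\preceq y$ with $u(x)\ge\eta$ and $x\notin O$. So $y\notin U$.

As $U\subset\{\tau_S<\ve_0\}$, it suffices to prove \eqref{step1} for $\ve\le\ve_0$. Put
\[
A=U\cap\{\tau_S<\ve\},\qquad W=\widehat A,\qquad E=U\cap\{0<\tau_S<\ve\}.
\]
Since $A$ is open, $W$ is $\sigma$-compact. We have $\widehat S\subset W$ and $W\cap\{u\ge\eta\}\subset O$. Therefore $\vartheta_W\ge\vartheta$ and $\int_\eta^T(\vartheta_W-\vartheta)\,dr\le\nu(O\setminus\widehat S)$. In particular $\vartheta_W$ is finite on $(\eta,T)$.

Let $x\in E$ and $x\preceq y\preceq y'\in A$. Applying \eqref{steep} to $S$ gives
\[
u(y)-u(x)\le u(y')-u(x)=\tau(x,y')\le\tau_S(y')<\ve.
\]
So Lemma \ref{L:collar} applies, and yields
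\[
\int_E\phi(u)\,d\nu\le\int\big(\phi(r)-\phi(r-\ve)\big)\vartheta_W\,dr\le\int\big(\phi(r)-\phi(r-\ve)\big)\vartheta\,dr+\ve\delta.
\]
Together with \eqref{diff}, this proves \eqref{step1}.

\textbf{Step 2.} Use a partition of unity to choose functions $0\le\phi_j\in C^1_c((0,T))$, $j\ge1$, with locally finite supports, such that
\[
\sum_j\phi_j\ge f\fs^n\qquad\text{and}\qquad\sum_j\int\phi_j\,d\omega\le\int f\fs^n\,d\omega+\delta.
\]
Let $U_j$ be given by Step 1 for $\phi_j$ and $2^{-j}\delta$. The set
\[
U=\{y\in D:\ y\in U_j\text{ for all }j\text{ with }u(y)\in\supp\phi_j\}
\]
contains $S$, and it is open by local finiteness. Summing \eqref{step1} over $j$ gives
\[
\frac1\ve\int_{U\cap\{0<\tau_S<\ve\}}f(u)\,d\mm\le\int f\fs^n\,d\omega+3\delta\qquad\text{for all }\ve>0.\qedhere
\]
\end{proof}

\section{Isoperimetric inequalities, sharpness and rigidity}

\subsection{The inequalities}
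If $T=\infty$, then $\vartheta(r)\to0$ as $r\to\infty$, because $\mm(C)<\infty$. If $T<\infty$, we extend $\omega$ to $(0,T]$ by an atom of mass $\vartheta(T-)$ at $T$. In both cases $\vartheta(r)=\omega(\{t\geq r\})$ for $0<r<T$. By \eqref{profile}, the limit $\Theta$ exists and equals $\vartheta(0+)$, which is the total mass of $\omega$. By Fubini's theorem,
\begin{equation}\label{fubini}
\mm(C)=\int\fv\,d\omega,\qquad\mm(C\cap\{u>r\})=\int(\fv-\fv(r))_+\,d\omega.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) Take $f=\fD$ in Theorem \ref{T:master} and use \eqref{fubini}. Since $\fD$ is increasing, \eqref{CM} follows from \eqref{lower}.

(ii) The radius $R\le T$ exists because $\vartheta\le\Theta$. The function $J=\fs^n\circ\fv^{-1}$ is concave, since $J'\circ\fv=n\fs'/\fs$ is decreasing. Theorem \ref{T:master} with $f=1$ and Jensen's inequality for the probability measure $\omega/\Theta$ give
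\[
\mm^+(S)\le\int J(\fv)\,d\omega\le\Theta\,J(\mm(C)/\Theta)=\Theta\,\fs(R)^n.
\]

(iii) Let $Y(r)=(r/R)^N$ and $\alpha=n/N$, and write $\mathbb E$ for integration against $\omega/\Theta$. By \eqref{fubini} and Theorem \ref{T:master},
\[
\mathbb EY=1,\qquad\mathbb E|Y-1|=\mathsf A,\qquad\mm^+(S)\le\Theta R^n\,\mathbb EY^\alpha.
\]
What remains is an inequality of Pinsker type \cite{Gil}, whose proof we recall. Put $c=\alpha(1-\alpha)=n/N^2$ and $\beta=(2-\alpha)/3$. For $y>0$ let
\[
F(y)=\big(1-y^\alpha+\alpha(y-1)\big)\big(1+\beta(y-1)\big)-\tfrac c2(y-1)^2.
\]
Then $F(1)=F'(1)=F''(1)=0$ and $F'''(y)=c(2-\alpha)(1-\beta)y^{\alpha-3}(y-1)$. Hence $F\ge0$. Since $\mathbb E(1+\beta(Y-1))=1$, the Cauchy--Schwarz inequality gives
\[
\mathsf A^2\le\mathbb E\,\frac{(Y-1)^2}{1+\beta(Y-1)}\le\frac2c\,(1-\mathbb EY^\alpha).\qedhere
\]
\end{proof}

\begin{corollary}[Equality forces a volume cone]\label{C:rigid}
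Suppose that $d=\dist(V,S)>0$, that $0<\mm(C)<\infty$, and that equality holds in \eqref{CM}. Then $\Theta<\infty$ and
\[
\mm(C\cap\{\tau_V\le r\})=\Theta\,\fv(\min\{r,d\})\qquad\text{for all }r>0.
\]
\end{corollary}

\begin{proof}
Let $f=\min\{\fD(d),\fD^2/\fD(d)\}$. Then $f=\fD(d)$ on $[d,T)$, and $f<\fD$ away from $d$. By \eqref{lower}, Theorem \ref{T:master} and \eqref{fubini},
\[
\mm(C)=\fD(d)\,\mm^+(S)\le\int_{(0,T)}f\fs^n\,d\omega\le\int\fv\,d\omega=\mm(C).
\]
So $\omega$ is concentrated at $d$.
\end{proof}

\subsection{Smooth and Lipschitz spacetimes}

\begin{lemma}\label{L:area}
Let $X$ be a smooth globally hyperbolic spacetime with $\mm=\vol_g^{n+1}$, and let $S\subset I^+(V)$ be an achronal Lipschitz hypersurface. Then $\int_Sf\,d\vol_g^n\le\mm^+(S;f)$ for all continuous $f\ge0$.
\end{lemma}

\begin{proof}
The area of $S$ is carried by the set $S_0$ of interior points at which $S$ has a spacelike tangent plane. Let $\Phi_t$ be the flow of a complete future timelike vector field $\xi$. By achronality, the map $(t,x)\mapsto\Phi_t(x)$ is injective on $\R\times S$. For $x\in S_0$, its Jacobian with respect to $dt\otimes\vol_g^n$ is continuous in $t$. At $t=0$ it equals the normal component $\beta(x)>0$ of $\xi$. By the area formula and Fatou's lemma, it suffices to prove that
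\[
0<\tau_S(\Phi_t(x))\le\beta(x)t+o(t)\qquad\text{as }t\downarrow0,\text{ for each }x\in S_0.
\]

Positivity is clear. Choose $y_t\in S\cap I^-(\Phi_t(x))$ that realize $\tau_S(\Phi_t(x))$ up to an error $t^2$. As in Lemma \ref{L:compact}, they stay in a compact set, and any limit point satisfies $y\le x$. Suppose $y\ne x$, and take $y'\ne x$ close to $x$ on a causal curve from $y$ to $x$. Either $y'\ll x$, or the light cone of $y'$ is transverse to $T_xS$ at $x$. In both cases $S$ meets $I^+(y')\subset I^+(y)$. Then $S$ meets $I^+(y_t)$ for some $t$, contradicting achronality. Hence $y_t\to x$.

Take normal coordinates at $x$ in which $T_xS$ is horizontal. The relation $y_t\ll\Phi_t(x)$ forces $|y_t|=O(t)$, so the time coordinate of $y_t$ is $o(t)$. The time coordinate of $\Phi_t(x)$ is $\beta(x)t+o(t)$. The required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
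The spacetime satisfies $\TCD^e_p(0,n+1)$ by \cite[Thm.~3.1]{CM20}, which builds on \cite{McCann,MS}. Cauchy hypersurfaces and compact sets are future timelike complete, and $I^-(M)=M$. Apply Theorem \ref{T:main} and Lemma \ref{L:area}. If $\Theta=0$, the cone is negligible, so $S$ has zero area. If $\Theta=\infty$, \eqref{BE} is trivial.
\end{proof}

\begin{corollary}\label{C:lip}
Let $(M,g)$ be a globally hyperbolic spacetime with a locally Lipschitz metric, whose timelike Ricci curvature is non-negative in the sense of distributions. Then the conclusions of Theorems \ref{T:main} and \ref{T:master} hold with $K=0$, $N=\dim M$ and $\mm=\vol_g$.
\end{corollary}

\begin{proof}
By the timelike Brunn--Minkowski inequality of \cite{BSC}, the $t$-intermediate points between $o$ and a compact set $B\subset I^+(o)$ fill a volume of at least $t^N\vol_g(B)$. This is (H2).
\end{proof}

Further examples come from \cite{MRS}, where (H1) is proved for a class of locally uniform limits of smooth metrics with timelike Ricci curvature at least $K$.

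\subsection{Sharpness and limitations}

\begin{example}[Sharpness]\label{E:sharp}
For any $K$ and $N$, consider the one-dimensional model $X=[0,b]$ with $b<T$, $\tau(x,y)=(y-x)_+$ and $\mm=\fs^n\,dx$. Take $V=\{0\}$ and $S=\{r\}$ with $0<r<b$. Then $\omega=\delta_r$. Equality holds in Theorem \ref{T:master} for every $f$, and in Theorem \ref{T:main}(i) and (ii).

In Minkowski spacetime, take $V=\{0\}$ and $S=\bigcup_{i\le k}r_i\Omega_i$. Here the $\Omega_i$ are closed balls in the unit hyperboloid, at mutual distances larger than $\max_{i,j}\log(r_i/r_j)$. Then $S$ is acausal and $\omega=\sum_i|\Omega_i|\delta_{r_i}$. By Lemma \ref{L:area}, equality holds in Theorem \ref{T:master} for every $f$. Thus (i) is an equality, whereas \eqref{CM} is strict unless all the $r_i$ coincide. Two balls of equal area with $r_i^N=1\pm\ve$, $\ve\downarrow0$, show that the constant in (iii) is optimal.
\end{example}

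\begin{example}[Equality in a branching space]\label{E:branch}
Give $\R^2$ the causal order of Minkowski spacetime and the Lebesgue measure. Let $\tau$ be the translation invariant time-separation that assigns the length $\min\{t,2(t-|x|)\}$ to a future causal vector $(t,x)$. Homotheties show that (H2) holds with $K=0$ and $N=2$. Every curve $(t,x(t))$ with $|\dot x|\le1/2$ is a geodesic.

Let $V=\{0\}$ and $S=\{1\}\times[-\frac12,\frac12]$. Then $C=\{2|x|\le t,\ 0<t\le1\}$ has measure $1/2$, while $\dist(V,S)=1$ and $\mm^+(S)\ge1$. So equality holds in \eqref{CM}. Yet the rays from $V$ to $S$ branch and merge throughout the interior of $C$, so they cannot be the generators of a warped product cone.
\end{example}

\begin{example}[$\TMCP^e(K,N)$ is not enough for $K\ne0$]\label{E:tmcp}
Let $X=[0,b]$ with $\tau(x,y)=(y-x)_+$ and $\mm=h\,dx$, where $h(x)=\fs_{K/N}(x)^N/x$. For small $b$, the function $h$ is increasing and log-concave.

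Consider the contraction $x\mapsto x_t=o+t(x-o)$ towards any $o\in X$, and put $l=|x-o|$. Its Jacobian with respect to $\mm$ satisfies
\[
\frac{t\,h(x_t)}{h(x)}\ge\frac{t\,h(tl)}{h(l)}=\sigma^{(t)}_{K/N}(l)^N.
\]
This follows from log-concavity if $o<x$, and from monotonicity if $o>x$. The function $\log\sigma^{(t)}_{K/N}(l)$ is convex in $l^2$, by the product formula for the sine. Jensen's inequality then gives
\[
U_N(\mu_t)\ge\sigma^{(t)}_{K/N}\big(\|l\|_{L^2(\mu)}\big)\,U_N(\mu)
\]
for the contraction $\mu_t$ of any measure $\mu$ of finite entropy. This is $\TMCP^e(K,N)$, in both time directions.

On the other hand,
\[
\big(\log(h/\fs^n)\big)'(x)=\frac{K^2}{45}\Big(\frac1n-\frac1N\Big)x^3+O(x^5)>0\qquad\text{for small }x>0.
\]
Hence $\int_0^rh<h(r)\fD(r)$ for small $r$. So \eqref{CM} fails for $V=\{0\}$ and $S=\{r\}$.
\end{example}

\section{Further results in Riemannian signature}

Section \ref{S:mono} makes little use of the signature. It answers the question of \cite{Rajala} for the Bishop--Gromov inequality. For non-branching spaces the following theorem is a consequence of \cite{CS,EKS}.

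\begin{theorem}
Let $(X,\sfd,\mm)$ be a metric measure space with full support that satisfies $\CD^*(K,N)$ \cite{BS} or $\CD^e(K,N)$ \cite{EKS}, with $N\in(1,\infty)$. Then $\mathrm{diam}\,X\le T$, and $r\mapsto\mm(B_r(o))/\fv(r)$ is non-increasing on $(0,T)$ for every $o\in X$.
\end{theorem}

\begin{proof}
The space is proper and geodesic \cite{BS,EKS}. Put $u=\sfd(o,\cdot)$ and $D=X\setminus\{o\}$, and write $x\preceq y$ if $u(y)-u(x)=\sfd(x,y)$. Define $Z_t$ with $\sfd$ in place of $\tau$. The compactness statements of Lemma \ref{L:compact} are clear. By Jensen's inequality, either curvature condition gives \eqref{BM} whenever $\mu_i\le\mm/m_i$ and all $W_2$-optimal couplings are concentrated on the compact set $\Gamma$.

Lemma \ref{L:voronoi} is not needed, since $V$ is a point. The proofs of Lemma \ref{L:rough}(a), (b) and Lemma \ref{L:hall} are unchanged. Two changes are needed in Lemma \ref{L:mid}.

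In Step 2, take $\alpha'(s)=2(\psi^{-1}(s)-s)$, and let $\beta(r)$ be the minimum of $\alpha(s)+(r-s)^2$ over $\psi(I)$. It is attained only at $s=\psi(r)$. For $x\in B^\psi$ and $y\in B$,
\[
\sfd(x,y)^2\ge(u(y)-u(x))^2\ge\beta(u(y))-\alpha(u(x)),
\]
with equality throughout exactly on $\Gamma$. So all optimal couplings are concentrated on $\Gamma$.

In Step 3, both $u(z)-u(x)$ and $u(y)-u(z)$ are at most $\sfd(x,y)/2$. Their sum is $\sfd(x,y)$, so the same conclusion follows.

The proof of Theorem \ref{T:mono} now gives $u\le T$, and shows that $\vartheta_D$ is non-increasing. Since
\[
\mm(B_r(o))=\mm(\{o\})+\int_0^r\vartheta_D\,\fs^n,
\]
the ratio $\mm(B_r(o))/\fv(r)$ is non-increasing.
\end{proof}

\end{document}
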